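\documentclass[eqsecnum,prd]{revtex4}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Lower Bound and Equation of State for the Cosmological Constant of a Discrete Horizon}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider a model, due to M\"akel\"a, in which the cosmological constant $\Lambda$ is determined by the area of a two-sphere with $N$ discrete constituents and a given proper acceleration $a$. We prove that $\Lambda\ge 3\pi/(N\mu_1+\Delta)$ whenever the temperature does not exceed the local de Sitter temperature. Here $4\mu_1$ is a mean area of one constituent, and $\Delta$ is explicit and independent of $N$. The inequality holds for every $N$ and $a$, for a general area spectrum, and for both distinguishable and bosonic constituents. It is asymptotically sharp. We also solve the model without the near-horizon approximation, which turns out to fail at leading order at the phase transition. This gives the probability distribution of $\Lambda$ at the transition, and an equation of state valid at any distance from the cosmological horizon.
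\end{abstract}

\maketitle

\section{Introduction}

Einstein added the cosmological constant $\Lambda$ to his field equation in 1917, and for much of the following eighty years the main question about it was why it should vanish. Since the discovery of the accelerating expansion \cite{sn} one has asked instead why $\Lambda$ is positive, and what prevents it from being even smaller than it is. The horizon of the de Sitter spacetime carries the entropy $3\pi/\Lambda$ \cite{gh}, so a natural guess is that an arbitrarily small $\Lambda$ would require more degrees of freedom than spacetime possesses. Relations between $\Lambda$ and a number of degrees of freedom have been proposed by Banks, Bousso and Padmanabhan \cite{banks,bousso,pad}, and they are still being explored \cite{cadoni}.

M\"akel\"a turned this guess into a solvable model \cite{m13}. He built a two-sphere with fixed proper acceleration $a$ out of $N$ constituents with equally spaced area levels, and found a phase transition at the Unruh temperature $T_U=a/2\pi$. Above the transition he obtained, for large $N$, the equation of state
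\begin{equation}
\Lambda=\frac{3\pi}{N\ln 2}\left(1-2^{-T_U/T}\right).
\label{old}
\end{equation}
From its limit $\Lambda_N=3\pi/(2N\ln2)$ at $T\to T_U^+$ he concluded that $\Lambda$ is bounded from below. The model was later applied to inflation \cite{m14} and recast in loop quantum gravity \cite{m15,m19}. The phase transition was found to survive with the standard area spectrum of loop quantum gravity, but to depend on the way the states are counted \cite{m16}.

These results rest on the large $N$ limit, on a near-horizon formula for the energy, and on a particular counting of states. As far as we know, the lower bound has not been established as an inequality even under these assumptions. It does not follow from Eq.~(\ref{old}), whose right hand side is {\it smaller} than $\Lambda_N$ for all $T>T_U$ and tends to zero at high temperatures. Nor is it enough to put $T=T_U$. We shall see that the same partition function then gives $2\Lambda_N$, with area fluctuations comparable to the area itself. Moreover, the temperature which the accelerated observer measures in the de Sitter vacuum lies slightly above $T_U$, where Eq.~(\ref{old}) would violate the bound.

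In this paper we shall prove that
\begin{equation}
\Lambda\ge\frac{3\pi}{N\mu_1+\Delta}
\label{intro}
\end{equation}
at all temperatures up to that of the de Sitter vacuum. The number $\mu_1$ depends only on the area spectrum, and $\Delta$ only on the spectrum and on $a$. The proof needs no large $N$ limit, near-horizon approximation or phase transition. We shall show that neither the coefficient $\mu_1$ nor the limiting temperature can be improved by any constant factor. We shall also determine the distribution of $\Lambda$ inside the phase transition, and extend Eq.~(\ref{old}) to all temperatures and all distances from the horizon.

Throughout the paper $\hbar=c=G=k_B=1$.

\section{Shrinked Horizon}

The static patch of the de Sitter spacetime has the metric
\begin{equation}
-\left(1-\frac{r^2}{r_C^2}\right)dt^2+\left(1-\frac{r^2}{r_C^2}\right)^{-1}dr^2+r^2d\Omega^2,
\qquad r_C:=\sqrt{\frac{3}{\Lambda}},
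\end{equation}
and a static observer has the proper acceleration
\begin{equation}
a=\frac{r}{r_C^2}\left(1-\frac{r^2}{r_C^2}\right)^{-1/2}.
\label{acc}
\end{equation}
Following Ref.~\cite{m13}, we keep $a$ fixed when $\Lambda$ varies, and call the two-sphere determined by Eq.~(\ref{acc}) the {\it shrinked horizon}. We do not assume that it is close to $r=r_C$.

Let $A$ be its area, and define
\begin{equation}
s:=\frac{A}{4},\qquad p:=\frac{\pi}{a^2},\qquad y:=a^2r_C^2=\frac{3a^2}{\Lambda}.
\end{equation}
Eq.~(\ref{acc}) gives $r^2/r_C^2=y/(1+y)$, and therefore
\begin{equation}
\frac{3\pi}{\Lambda}=py,\qquad s=\frac{py^2}{1+y}=py-\frac{py}{1+y}.
\label{sy}
\end{equation}
In particular,
\begin{equation}
s\le\frac{3\pi}{\Lambda}\le s+p.
\label{sandwich}
\end{equation}
The function $s(y)$ is increasing and convex, so its inverse is increasing and concave. Hence the area determines the cosmological constant, and $\Lambda(s)$ is decreasing and convex. The near-horizon region is $y\gg1$, where the proper distance to the horizon is close to $1/a$.

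In the de Sitter invariant vacuum our observer measures the blue shifted Gibbons-Hawking temperature \cite{npt,dl}
\begin{equation}
T_{dS}(\Lambda):=\frac{1}{2\pi}\sqrt{a^2+\frac{\Lambda}{3}}=T_U\sqrt{1+\frac1y}.
\label{tds}
\end{equation}

\section{Energy}

The Brown-York energy \cite{by} inside a sphere of radius $r$ is $E_{BY}=r(1-\sqrt{1-\Lambda r^2/3})$. The energy used in Ref.~\cite{m13} is the energy which flows out through the shrinked horizon when $\Lambda$ decreases:
\begin{equation}
dE=-\frac{\partial E_{BY}}{\partial\Lambda}\,d\Lambda
=-\frac{r^3}{6}\left(1-\frac{\Lambda r^2}{3}\right)^{-1/2}d\Lambda.
\label{de}
\end{equation}
There the limit $r\to r_C$ was taken before integration, with the result $E=aA/8\pi$, which is also known for black holes \cite{fgp}. However, Eq.~(\ref{de}) can be integrated as it stands. Since $r=y/(a\sqrt{1+y})$, $1-\Lambda r^2/3=1/(1+y)$ and $d\Lambda=-3a^2dy/y^2$, we have $dE=y\,dy/[2a(1+y)]$. Requiring that $E=0$ at $A=0$, we get
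\begin{equation}
E=\frac{1}{2a}\left[y-\ln(1+y)\right].
\label{exact}
\end{equation}
We shall call this the {\it exact energy}.

Write ${\cal E}(s):=E/T_U$. For the exact energy Eq.~(\ref{sy}) implies
\begin{equation}
{\cal E}'(s)=\frac{1+y}{2+y},
\label{slope}
\end{equation}
so that ${\cal E}$ is strictly convex. Putting ${\cal E}(s)=s-\phi(s)$ we have $\phi'=1/(2+y)$, and Eq.~(\ref{sandwich}) gives
\begin{equation}
\frac{p}{s+3p}\le\phi'(s)\le\frac{p}{s+2p}.
\label{phi}
\end{equation}
The near-horizon approximation drops the term $\phi(s)$, which grows like $p\ln s$. This term is a small part of the energy, but at $T=T_U$ it multiplies the Boltzmann factor by a power $s^p$.

Energy in general relativity is not unique, and our lower bound will not depend on the choice (\ref{exact}). We shall call an energy {\it admissible} if ${\cal E}$ is continuous, ${\cal E}(0)=0$, and for $s>0$
\begin{equation}
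{\cal E}'(s)\ge1-\frac{p}{s+2p}.
\label{adm}
\end{equation}
In particular, ${\cal E}'\ge1/2$. The exact energy and the near-horizon energy ${\cal E}=s$ are admissible. So is the energy defined by the Clausius relation $dE=T_{dS}\,d(3\pi/\Lambda)$, because $T_{dS}>T_U$ and $p\,dy/ds>1$.

\section{The Partition Function}

Suppose that the shrinked horizon has $N$ constituents. A constituent in vacuum has no area, and a constituent in the excited state $i$ has the area $4s_i>0$. We assume that the $s_i$ are not all equal, and that
\begin{equation}
z(b):=\sum_i e^{-bs_i}
\end{equation}
is finite for all $b>0$. There is then a smallest level, which we denote by $s_0$. These assumptions allow the spectrum $s_j=2\pi\gamma\sqrt{j(j+1)}$ of loop quantum gravity, with any Immirzi parameter $\gamma$ and any polynomial degeneracy. They exclude the exponential degeneracy considered in Ref.~\cite{gnp}.

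Let $P_b$ be the probability distribution $e^{-bs_i}/z(b)$, and let $\mu(b)$ and $\sigma^2(b)$ be the mean and the variance of $s_i$ in it. Then $\mu'(b)=-\sigma^2(b)<0$. We define
\begin{equation}
\mu_1:=\mu(1),\qquad \Lambda_N:=\frac{3\pi}{N\mu_1},\qquad
v:=\max_{1/4\le b\le1}\sigma^2(b),\qquad q:=\max\left\{\frac{p}{s_0},\frac12\right\}.
\end{equation}
For the spectrum $s_n=n\ln2$, $n=1,2,\dots$, of Ref.~\cite{m13} one finds
\begin{equation}
z(b)=\frac{1}{2^b-1},\qquad \mu(b)=\frac{\ln2}{1-2^{-b}},\qquad
\sigma^2(b)=\frac{(\ln2)^2}{4\sinh^2(\frac12b\ln2)}<\frac1{b^2}.
\label{equal}
\end{equation}
In that case $s_0=\ln 2$, $\mu_1=2\ln2$ and $v<16$.

With $\theta:=T_U/T$, we take the partition function to be
\begin{equation}
Z=\sum_{m=1}^Nc_mZ_m,\qquad
Z_m:=\sum_{i_1,\dots,i_m}\exp\left[-\theta\,{\cal E}(s_{i_1}+\dots+s_{i_m})\right].
\label{Z}
\end{equation}
Here $m$ is the number of excited constituents, and the weights $c_m\ge0$ are arbitrary but not all zero. The choice $c_m=1$ is the counting of Ref.~\cite{m13}. The choice $c_m=\binom Nm$ also records which constituents are excited, $c_m=1/m!$ is the Gibbs counting examined in Ref.~\cite{m16}, and $c_m=\delta_{mN}$ fixes the number of punctures as in Ref.~\cite{gp}. The sum in $Z_m$ runs either over ordered strings or, for bosons, over unordered ones.

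Thermal averages will be denoted by $\langle\cdot\rangle$, and averages at fixed $m$ by $\langle\cdot\rangle_m$. The thermodynamical value of the cosmological constant is the one which corresponds to the mean area:
\begin{equation}
\bar\Lambda:=\Lambda(\langle s\rangle),\qquad \bar y:=3a^2/\bar\Lambda.
\end{equation}
Since $\Lambda(s)$ is convex, $\langle\Lambda\rangle\ge\bar\Lambda$. A lower bound for $\bar\Lambda$ therefore holds for $\langle\Lambda\rangle$ as well.

By the {\it reference model} we shall mean the case of ordered strings with $c_m=1$, the exact energy, and any spectrum normalized by $z(1)=1$. This normalization is the one used in Refs.~\cite{m13,m15,m16}, and it is of the type which fixes the Immirzi parameter in the counting of black hole states \cite{dom}. Let $S_m$ be the sum of $m$ independent values of $s_i$ drawn from $P_1$. In the reference model a string has the $P_1$-probability $e^{-s}$, and so
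\begin{equation}
Z_m=\mathbb{E}\,\exp\left[(1-\theta)S_m+\theta\phi(S_m)\right].
\label{walk}
\end{equation}
A random walk picture of horizon states has been used before, for instance by Sahlmann \cite{sahlmann}.

We shall make repeated use of Chebyshev's inequality in the following form: {\it if the distribution of a real variable $X$ is multiplied by a non-increasing function $g(X)\ge0$ and normalized again, the mean of $X$ does not increase.} Indeed, if $X'$ is an independent copy of $X$, then $(X-X')(g(X)-g(X'))\le0$, and averaging gives $\mathbb{E}[Xg]\le\mathbb{E}[X]\,\mathbb{E}[g]$. For a non-decreasing $g$ the conclusion is reversed.

\section{Lower Bound}

In this section the spectrum, the weights $c_m$, the statistics and the admissible energy are arbitrary. A non-linear energy couples the constituents, and $Z_m$ does not factorize. We shall get around this by estimating the area of one constituent when the states of the others are given.

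To control the fluctuations as well, we replace the Boltzmann factor by $e^{-U(s)}$, where $U(s):=\theta{\cal E}(s)-\lambda s$, and mark the resulting averages with a subscript $\lambda$. Suppose that $\theta\ge\theta_0>4\lambda\ge0$, and put
\begin{equation}
\eta_m:=\frac{p}{(m-1)s_0+2p},\qquad b_m:=\theta_0(1-\eta_m)-2\lambda.
\end{equation}
Since $(m-1)s_0+2p\ge m\min\{s_0,2p\}$, we have
\begin{equation}
\eta_m\le\frac12,\qquad m\eta_m\le q,\qquad b_m>0.
\label{eta}
\end{equation}

Consider first ordered strings of length $m$, and fix all entries but one. The fixed entries contribute an amount $s'\ge(m-1)s_0$ to $s$. The remaining constituent is in the state $i$ with a probability proportional to $e^{-U(s'+s_i)}$. By Eq.~(\ref{adm}),
\begin{equation}
\frac{d}{dx}U(s'+x)\ge\theta_0(1-\eta_m)-\lambda\ge b_m
\label{one}
\end{equation}
for all $x>0$. This probability is therefore $P_{b_m}$ times a non-increasing function of $s_i$. By Chebyshev's inequality the conditional mean of $s_i$ is at most $\mu(b_m)$.

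For bosons we use the familiar expansion in permutation cycles \cite{feynman}. The sum of a symmetric function over unordered strings equals $1/m!$ times its sum over all pairs consisting of a permutation and an ordered string which that permutation leaves unchanged. Such a string is constant on each cycle. Choose one entry, and fix the permutation and the states on all cycles other than the one containing this entry. If this cycle has the length $k$, its state $i$ has a probability proportional to $e^{-U(s'+ks_i)}$. For $k=1$ we have Eq.~(\ref{one}), and for $k\ge2$
\begin{equation}
\frac{d}{dx}U(s'+kx)\ge k\left(\frac{\theta_0}{2}-\lambda\right)\ge\theta_0-2\lambda\ge b_m.
\end{equation}
The conditional mean of the chosen entry is again at most $\mu(b_m)$.

Averaging over what was kept fixed, and summing over the $m$ entries, we obtain in both cases
\begin{equation}
\langle s\rangle_{m,\lambda}\le m\,\mu(b_m).
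\label{key}
\end{equation}
Now let $2/3\le\theta_0\le1$ and $0\le\lambda\le1/24$. Then $1/4\le b_m\le1$, so that $\mu(b_m)\le\mu_1+v(1-b_m)$. Also $1-b_m\le1-\theta_0+\eta_m+2\lambda$. Eqs.~(\ref{eta}) and (\ref{key}) give
\begin{equation}
\langle s\rangle_{m,\lambda}\le N\mu_1+v\left[q+N(1-\theta_0)+2N\lambda\right].
\label{master}
\end{equation}
The right hand side does not depend on $m$. Hence it bounds $\langle s\rangle_\lambda$ for any weights $c_m$.

Assume now that $T\le T_{dS}(\bar\Lambda)$. Either $3\pi/\bar\Lambda\le N\mu_1+p$, or $\bar y>1+N\mu_1/p$. In the second case Eq.~(\ref{tds}) allows us to choose $\theta_0=(1+1/\bar y)^{-1/2}$. Then $\theta_0>2^{-1/2}>2/3$, and because $\mu_1\ge s_0$,
\begin{equation}
N(1-\theta_0)\le\frac{N}{2\bar y}\le\frac{p}{2\mu_1}\le q.
\end{equation}
Eq.~(\ref{master}) with $\lambda=0$ yields $\langle s\rangle\le N\mu_1+2vq$, and Eq.~(\ref{sandwich}) then yields $3\pi/\bar\Lambda\le N\mu_1+2vq+p$. Both cases lead to our main result: {\it for every $N\ge1$ and $a>0$, the condition $T\le T_{dS}(\bar\Lambda)$ implies}
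\begin{equation}
\langle\Lambda\rangle\ge\bar\Lambda\ge\frac{3\pi}{N\mu_1+\Delta},\qquad \Delta:=p+2vq.
\label{main}
\end{equation}
For the spectrum (\ref{equal}) and $a\le3$ we have $q=p/\ln2$ and $\Delta<(1+32/\ln2)\pi/a^2$, and therefore
\begin{equation}
\bar\Lambda>\frac{3\pi}{2N\ln2+150/a^2}.
\end{equation}

A correction of the order $1/a^2$ cannot be avoided. Take ordered strings with $c_m=\delta_{mN}$, the exact energy, $T=T_U$ and $N\mu_1\ge p$. Since $\phi$ is increasing, Chebyshev's inequality gives $\langle s\rangle\ge N\mu_1$. Then $\bar y\ge1$, and Eq.~(\ref{sy}) gives $3\pi/\bar\Lambda\ge N\mu_1+p/2$.

If the spectrum is unbounded, there are states with arbitrarily small $\Lambda$, and we should ask how probable they are. Suppose that $2p\le N\mu_1$ and $T\le T_{dS}(2\Lambda_N)$. We may choose $\theta_0=(1+2p/(N\mu_1))^{-1/2}>2/3$, for which $N(1-\theta_0)\le p/\mu_1\le q$. Since $\langle s\rangle_\lambda$ is the derivative of $\ln\langle e^{\lambda s}\rangle$, integration of Eq.~(\ref{master}) gives
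\begin{equation}
\ln\langle e^{\lambda s}\rangle\le\lambda(N\mu_1+2vq)+Nv\lambda^2,\qquad 0\le\lambda\le\frac1{24}.
\end{equation}
Markov's inequality with $\lambda=u/(2Nv)$, together with Eq.~(\ref{sandwich}), now shows that
\begin{equation}
{\rm Prob}\left(\Lambda\le\frac{3\pi}{N\mu_1+\Delta+u}\right)\le\exp\left(-\frac{u^2}{4Nv}\right),
\qquad 0\le u\le\frac{Nv}{12}.
\label{tail}
\end{equation}
The probability that $\Lambda$ falls below the bound by any fixed fraction is thus exponentially small in $N$.

\section{Thermal Equilibrium}

If the shrinked horizon is in equilibrium with the vacuum of the spacetime which it determines, its temperature is no longer a free parameter. It must satisfy $T=T_{dS}(\bar\Lambda)$, or
\begin{equation}
\theta=\left(1+\frac1{\bar y(\theta)}\right)^{-1/2}.
\label{eq}
\end{equation}
An admissible energy is increasing, so by Chebyshev's inequality $\langle s\rangle$ is a non-increasing function of $\theta$. It is continuous, since ${\cal E}(s)\ge s/2$ makes the sums converge locally uniformly, and it is never less than $s_0$. The right hand side of Eq.~(\ref{eq}) is therefore continuous, non-increasing, bounded away from zero, and less than one. It follows that {\it for every $N$ and $a$ there is exactly one equilibrium temperature $T_{eq}$, and $T_{eq}>T_U$.} The hypothesis of Eq.~(\ref{main}) is equivalent to $T\le T_{eq}$.

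From now on we work with the reference model. We shall show that in equilibrium it attains the lower bound asymptotically. At $\theta=1$ and without the increasing factor $e^{\phi}$, Eq.~(\ref{walk}) would make all values of $m$ equally probable. Chebyshev's inequality therefore gives $\langle s\rangle\ge\mu_1(N+1)/2$ at $\theta=1$, and by monotonicity
\begin{equation}
\bar\Lambda<2\Lambda_N\qquad\mbox{for }T\ge T_U.
\label{two}
\end{equation}
In particular $T_{eq}\le T_{dS}(2\Lambda_N)$, so that Eq.~(\ref{tail}) applies in equilibrium when $2p\le N\mu_1$.

For $p\ge1$ we can do much better. Let $\theta=1$. Eq.~(\ref{phi}) and Bernoulli's inequality give, for $x\ge0$,
\begin{equation}
e^{\phi(s+x)-\phi(s)}\ge\left(1+\frac{x}{s+3p}\right)^p\ge1+\frac{px}{s+3p}.
\end{equation}
Apply this to the last step of the walk in Eq.~(\ref{walk}). Using Jensen's inequality, and Eq.~(\ref{master}) with $\theta_0=1$ and $\lambda=0$, we find for $m<N$:
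\begin{equation}
\frac{Z_{m+1}}{Z_m}\ge1+p\mu_1\left\langle\frac1{s+3p}\right\rangle_m\ge1+\frac{p\mu_1}{L},
\qquad L:=N\mu_1+vq+3p.
\end{equation}
Hence the distribution of $k=N-m$ is the geometric distribution proportional to $(1+p\mu_1/L)^{-k}$, multiplied by a non-increasing function of $k$. So $\langle N-m\rangle\le L/(p\mu_1)$. Since $\phi$ is increasing, we also have $\langle s\rangle_m\ge m\mu_1$, and therefore $\langle s\rangle\ge N\mu_1-L/p$. Raising the temperature cannot decrease $\langle s\rangle$. Combining this with Eqs.~(\ref{sandwich}) and (\ref{main}), we conclude that {\it for $p\ge1$ and $T_U\le T\le T_{eq}$,}
\begin{equation}
-\frac{a^2}{\pi}-\frac{3+vq/p}{N\mu_1}\le\frac{\Lambda_N}{\bar\Lambda}-1\le\frac{\Delta}{N\mu_1}.
\label{sharp}
\end{equation}

For $p\ge1$ the ratios $q/p$ and $\Delta/p$ are bounded by constants which depend only on the spectrum. Both ends of Eq.~(\ref{sharp}) thus tend to zero when $a\to0$ and $Na^2\to\infty$, and the coefficient $\mu_1$ in Eq.~(\ref{main}) is optimal. This limit is also the physically natural one: the distance between the two horizons is large compared with the Planck length and small compared with $r_C$. For the spectrum (\ref{equal}), with $N=10^{122}$ and $a=10^{-30}$, the equilibrium value of $\bar\Lambda$ agrees with $\Lambda_N$ to better than one part in $10^{59}$.

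\section{Phase Transition}

We next let $N\to\infty$ at fixed $a$. To resolve the phase transition we write
\begin{equation}
\theta=1-\frac{\tau_N}{N\mu_1},\qquad\tau_N\to\tau,
\end{equation}
where $\tau$ is any real number. Let $J$ be uniformly distributed on $\{1,\dots,N\}$, independently of the walk, and put $\xi_N:=S_J/(N\mu_1)$. The representation (\ref{walk}) gives
\begin{equation}
\left\langle f\left(\frac{s}{N\mu_1}\right)\right\rangle
=\frac{\mathbb{E}[f(\xi_N)G_N(\xi_N)]}{\mathbb{E}[G_N(\xi_N)]},\qquad
G_N(x):=e^{\tau_Nx+\theta[\phi(N\mu_1x)-\phi(N\mu_1)]}.
\label{ratio}
\end{equation}

Because $\mathbb{E}(\xi_N-J/N)^2\le\sigma^2(1)/(N\mu_1^2)$, the distribution of $\xi_N$ converges to the uniform distribution on $(0,1)$. By Eq.~(\ref{phi}), $G_N(x)\to x^pe^{\tau x}$ uniformly on compact subsets of $(0,\infty)$. The square bracket in Eq.~(\ref{ratio}) is non-positive for $x\le1$ and at most $p\ln x$ for $x\ge1$, so $G_N(x)\le e^{Cx}$ with a constant $C$ independent of $N$. Finally, for every $C'>0$,
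\begin{equation}
\mathbb{E}\,e^{C'\xi_N}\le\left[z\left(1-\frac{C'}{N\mu_1}\right)\right]^N\longrightarrow e^{C'}.
\end{equation}
The random variables in Eq.~(\ref{ratio}) are therefore uniformly integrable for every continuous $f$ of polynomial growth, and we may pass to the limit. By Eq.~(\ref{sandwich}), $\Lambda_N/\Lambda$ differs from $s/(N\mu_1)$ by at most $p/(N\mu_1)$. We conclude that {\it the variable $x=\Lambda_N/\Lambda$ has a limiting distribution on $0<x<1$ with a density proportional to $x^pe^{\tau x}$, and}
\begin{equation}
\frac{\Lambda_N}{\bar\Lambda}\longrightarrow F_p(\tau):=
\frac{\int_0^1x^{p+1}e^{\tau x}\,dx}{\int_0^1x^pe^{\tau x}\,dx}.
\label{F}
\end{equation}
This is the equation of state inside the transition. It depends on the spectrum only through the scale $\mu_1$. At the Unruh temperature itself we obtain
\begin{equation}
{\rm Prob}(\Lambda>u\Lambda_N)\longrightarrow u^{-(1+\pi/a^2)},\qquad u\ge1.
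\label{pareto}
\end{equation}
So $\Lambda_N$ is precisely the lower edge of the limiting distribution of $\Lambda$.

With the near-horizon energy we have $\phi=0$, and the same calculation gives Eq.~(\ref{F}) with $p$ replaced by zero. At $T=T_U$ the area is then uniformly distributed, and $\bar\Lambda/\Lambda_N\to2$. With the exact energy we get instead $\bar\Lambda/\Lambda_N\to(p+2)/(p+1)$, and for $a\ll1$ the relative fluctuations are only about $a^2/\pi$. The near-horizon approximation thus fails at leading order, although $r/r_C\to1$ in the limit considered. It is the logarithm in Eq.~(\ref{exact}) which gives the cosmological constant a well defined value at the transition.

The equilibrium state of the previous section lies inside the transition. Since $1/\bar y=(p/N\mu_1)(\bar\Lambda/\Lambda_N)$, Eqs.~(\ref{eq}) and (\ref{two}) give $0<\tau_N\le p$ and $\tau_N=p\bar\Lambda/(2\Lambda_N)+O(1/N)$. By Eq.~(\ref{F}), every limit point of $\tau_N$ solves
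\begin{equation}
\tau F_p(\tau)=\frac p2.
\end{equation}
The function $F_p$ is positive and increasing, so there is only one solution $\tau_*$. In equilibrium, therefore, $\bar\Lambda/\Lambda_N\to1/F_p(\tau_*)$.

When $p\to\infty$, the inequality $(p+1)/(p+2)\le F_p(\tau_*)<1$ shows that $\tau_*/p\to1/2$. In terms of $w:=p(1-x)$ the weight is proportional to $(1-w/p)^pe^{-\tau_*w/p}$, which is bounded by $e^{-w}$ and tends to $e^{-3w/2}$. The mean of $w$ thus tends to $2/3$, and for small $a$ the equilibrium value satisfies
\begin{equation}
\lim_{N\to\infty}\frac{\bar\Lambda}{\Lambda_N}=1+\frac{2a^2}{3\pi}+o(a^2).
\end{equation}

\section{Equation of State}

Consider first any temperature $T>T_U$, so that $\theta<1$ and $z(\theta)>1$. Without the increasing factor $e^{\theta\phi}$, the probability of $m$ would be proportional to $z(\theta)^m$, the mean of $N-m$ would be at most $1/(z(\theta)-1)$, and the mean of $s$ at fixed $m$ would be $m\mu(\theta)$. Chebyshev's inequality turns this into a lower bound for $\langle s\rangle$. An upper bound follows from Eqs.~(\ref{eta}) and (\ref{key}) with $\theta_0=\theta$ and $\lambda=0$. If $v_\theta$ is the maximum of $\sigma^2(b)$ on $\theta/2\le b\le\theta$, Eq.~(\ref{sandwich}) gives, for all $N$,
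\begin{equation}
-\frac{\mu(\theta)}{z(\theta)-1}\le\frac{3\pi}{\bar\Lambda}-N\mu(\theta)\le p+v_\theta q.
\label{hot}
\end{equation}
This extends Eq.~(\ref{old}) to a general spectrum, with an error bound independent of $N$. It also shows that $\bar\Lambda/\Lambda_N\to\mu_1/\mu(\theta)<1$ when $N\to\infty$ at fixed $a$ and $\theta$. Hence Eq.~(\ref{main}) becomes false if its hypothesis is weakened to $T\le(1+\epsilon)T_{dS}(\bar\Lambda)$, for any $\epsilon>0$.

When the shrinked horizon lies at a finite fraction of $r_C$, the number $p$ is of the order of $N$, and Eq.~(\ref{hot}) no longer determines $\bar\Lambda$. We therefore let $N\to\infty$ with $\theta$ and $p/N$ fixed. By Eq.~(\ref{sy}), $y$ is then a function of $x:=s/N$ alone, and ${\cal E}(Nx)=Nh(x)$ with $h$ independent of $N$. By Eq.~(\ref{slope}), $h'$ increases strictly from $1/2$ to $1$. We put
\begin{equation}
T_*:=T_U\,h'(\mu_1),
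\end{equation}
and define two numbers $x_*$ and $b$ as follows.

(i) If $T\le T_U/2$, we take $x_*=0$ and $b=1$.

(ii) If $T_U/2<T\le T_*$, the equation $\theta h'(x)=1$ has a unique root $x_*$, and $0<x_*\le\mu_1$. We take $b=1$.

(iii) If $T>T_*$, the function $x-\mu(\theta h'(x))$ is strictly increasing, negative at $x=\mu_1$ and positive for large $x$. We let $x_*>\mu_1$ be its root, and take $b=\theta h'(x_*)$. Since $\mu(b)=x_*>\mu_1$, we have $b<1$.

In all three cases $z(b)\ge1$, and the function
\begin{equation}
D(x):=\theta\left[h(x)-h(x_*)\right]-b(x-x_*)
\end{equation}
is convex and non-negative on $x\ge0$, with its only zero at $x_*$. Up to a common factor, the Boltzmann weight of a string of length $m$ is
\begin{equation}
z(b)^{m-N}\,P_b(i_1)\cdots P_b(i_m)\,e^{-ND(s/N)}.
\label{tilt}
\end{equation}
Let $D_\epsilon>0$ be the infimum of $D$ on $|x-x_*|\ge\epsilon$. The strings with $|s/N-x_*|\ge\epsilon$ have a total weight of at most $Ne^{-ND_\epsilon}$.

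On the other hand, choose $m=1$ in case (i), $m=\lceil Nx_*/\mu_1\rceil$ in case (ii), and $m=N$ in case (iii). Then $z(b)^{m-N}=1$, and by the law of large numbers $s/N\to x_*$ in $P_b$-probability. For large $N$ these strings alone have a weight of at least $\frac12e^{-ND_\epsilon/2}$. Therefore
\begin{equation}
{\rm Prob}\left(|s/N-x_*|\ge\epsilon\right)\le2Ne^{-ND_\epsilon/2}.
\end{equation}
On $|x-x_*|\ge\epsilon$ convexity gives $|x-x_*|\le\epsilon D(x)/D_\epsilon$, and hence $|x-x_*|e^{-ND(x)}\le\epsilon e^{-ND_\epsilon}$ once $ND_\epsilon\ge1$. So we also have $\langle s\rangle/N\to x_*$.

In case (i) the area per constituent vanishes in the limit. In the other two cases Eqs.~(\ref{sy}) and (\ref{slope}) turn the equations for $x_*$ into {\it the equation of state at an arbitrary distance from the cosmological horizon:}
\begin{subequations}
\label{eos}
\begin{eqnarray}
\bar\Lambda&=&3a^2\,\frac{T_U-T}{2T-T_U},\qquad \frac{T_U}{2}<T\le T_*,\label{eosa}\\
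\bar\Lambda\left(1+\frac{\bar\Lambda}{3a^2}\right)&=&\frac{3\pi}{N\mu(b)},\qquad
b=\frac{T_U}{T}\,\frac{3a^2+\bar\Lambda}{3a^2+2\bar\Lambda},\qquad T>T_*.\label{eosb}
\end{eqnarray}
\end{subequations}
These relations are exact for the limiting values of $\bar\Lambda/a^2$ and $N\bar\Lambda$.

For $\bar\Lambda\ll a^2$ and the spectrum (\ref{equal}), Eq.~(\ref{eosb}) reduces to Eq.~(\ref{old}). Eq.~(\ref{eosa}) describes an intermediate phase which is absent in the near-horizon approximation. In this phase the cosmological constant depends neither on $N$ nor on the spectrum. The area per constituent is continuous both at $T_U/2$ and at $T_*$, so there is no latent heat. The jump found in Ref.~\cite{m13} reappears when $p/N\to0$, because then $h'(x)\to1$ for every $x>0$.

\section{Consistency of the Model}

Our lower bound requires that the shrinked horizon be no hotter than the de Sitter vacuum. Ref.~\cite{m13} also considered a much hotter alternative, namely equilibrium with the cosmic microwave background at its temperature $T_R$. This led to
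\begin{equation}
\Lambda=\frac{3}{4N^2T_R^2},
\label{cmb}
\end{equation}
and an analysis which takes the resulting time dependence of $\Lambda$ into account was left open. We should check whether this alternative offers a way around the bound.

Suppose that Eq.~(\ref{cmb}) holds at each instant in a Friedmann universe with the Hubble rate $H$, and that the vacuum exchanges energy only with the radiation. The energy densities are $\rho_R\propto T_R^4$ and $\rho_\Lambda=\Lambda/8\pi\propto T_R^{-2}$. As usual for a varying cosmological term \cite{oc}, the Bianchi identity requires $\dot\rho_R+\dot\rho_\Lambda=-4H\rho_R$, which gives
\begin{equation}
(2\rho_R-\rho_\Lambda)\frac{\dot T_R}{T_R}=-2H\rho_R.
\end{equation}
A universe which expands and cools must therefore satisfy
\begin{equation}
\rho_\Lambda<2\rho_R,
\end{equation}
whatever the values of $N$, the spatial curvature and the density of separately conserved matter. The observed ratio $\rho_\Lambda/\rho_R$ is about $10^4$. Under these assumptions, equilibrium with the microwave background is excluded.

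\section{Concluding Remarks}

We have shown that a shrinked horizon with finitely many constituents bounds the cosmological constant from below, provided that its temperature does not exceed that of the de Sitter vacuum. The bound (\ref{main}) holds at finite $N$, for a general area spectrum, for all the countings of states in Eq.~(\ref{Z}), and for every admissible energy. In particular, it does not rely on the phase transition, which is known to be sensitive to the counting \cite{m16}.

For M\"akel\"a's counting and the exact energy we found more. The unique equilibrium state attains the bound up to the errors in Eq.~(\ref{sharp}). At the Unruh temperature the cosmological constant has the limiting distribution (\ref{pareto}), and Eqs.~(\ref{F}), (\ref{hot}) and (\ref{eos}) give its equation of state inside and outside the transition. Unlike the lower bound, these finer results depend on the definition (\ref{de}) of the energy.

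All of our results are statements about a model. We have assumed a canonical ensemble of empty de Sitter geometries, imposed the equilibrium condition on the mean area, and left $N$ undetermined. The observed cosmological constant still corresponds to $N\sim10^{122}$, and an explanation of this number must come from a more complete theory.

\end{document}
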